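\documentclass{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{xmp}[thm]{Example}

\renewcommand{\phi}{\varphi}
\newcommand{\bVec}{\mathbf{Vec}}
\newcommand{\bbN}{\mathbb{N}}
\newcommand{\bbS}{\mathbb{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Xsing}{X^{\mathrm{sing}}}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\tr}{tr}

\title{Effective stabilisation of singular loci in varieties of tensors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chiu, Danelon and Draisma proved that, in characteristic zero, the singular locus of a $\bVec$-variety $X(V)$ is functorial in $V$ once $\dim(V)$ is large enough. We show that, in any characteristic, it is enough that $\dim(V)\geq d+g$. Here $d$ is the order of the tensors and $g$ is a Gotzmann number read off from the dimension polynomials of the components of $X$. Pfaffian varieties attain this bound. When $\dim X(V)$ grows linearly with slope $s$, we obtain the optimal bound $s+2$, which answers a question of these authors. No linear bound holds in general: for varieties of tensors of order $d$ parameterised by $r$ tensors, the worst case in characteristic zero is $r^{2^{\Theta(d)}}$.
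\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main result}

The singular locus of a variety of tensors that depends functorially on a vector space $V$ is itself functorial in $V$, but only from some dimension onwards. This is the main theorem of \cite{CDD}. To use it for a given variety one has to know that dimension, and the purpose of this paper is to bound it. The following example shows what goes wrong in small dimensions.

\begin{xmp}\label{xmp:pfaffian}
Let $s\geq 2$ be even and let $X(K^n)$ be the variety of alternating $n\times n$-matrices of rank at most $s$. For $n\leq s+1$ this is a vector space, hence smooth. For $n=s+2$ it is the Pfaffian hypersurface, which is singular at the origin.
\end{xmp}

Let $K$ be an algebraically closed field of arbitrary characteristic. Let $X$ be a closed $\bVec$-subscheme, not necessarily reduced, of a polynomial functor of degree at most $d$; the definitions are recalled in Section~\ref{sec:background}. The \emph{threshold} $N(X)$ is the least $N$ such that, for all $m\geq n\geq N$, every smooth point of $X(K^n)$ is a smooth point of $X(K^m)$. The theorem of \cite{CDD} amounts to the finiteness of $N(X)$ for reduced $X$ in characteristic zero.

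If $X$ is irreducible, then $\dim X(K^n)$ agrees for $n\gg0$ with a polynomial $F(n)$. We will see that this polynomial can be written uniquely as
\begin{equation}\label{eq:gotzmann}
F(n)=\sum_{i=1}^g\binom{n-d+a_i-i+1}{a_i},\qquad a_1\geq\dots\geq a_g\geq0.
\end{equation}
We write $g_d(F)$, or $g_d(X)$, for the number $g$ of terms. It is the Gotzmann number of $F(n+d)$. For general $X$, let $g_d(X)$ be the maximum over the irreducible components.

\begin{thm}[Main Theorem]\label{thm:main}
Let $X$ be a closed $\bVec$-subscheme of a polynomial functor of degree at most $d$. Then
\[ N(X)\leq d+g_d(X). \]
Consequently, there is a unique closed $\bVec$-subvariety $\Xsing$ of $X$ with $\Xsing(V)=\Sing(X(V))$ whenever $\dim(V)\geq d+g_d(X)$. Moreover, $\Xsing(V)\supset\Sing(X(V))$ for every $V$.
\end{thm}

The bound requires no knowledge of the equations of $X$. In Example~\ref{xmp:pfaffian} we have $d=2$ and $F(n)=\sum_{i=1}^s(n-i)$. Hence $g_2(X)=s$ and $N(X)=s+2$, so the bound is attained.

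\subsection{Varieties of linear type}

A $\bVec$-variety $X$ is \emph{of linear type}, with \emph{slope} $s$, if $\dim X(K^n)-sn$ is constant for $n\gg0$. This is the one case in which \cite{CDD} bounds the threshold. That bound is at least quadratic in $s$, and it also depends on the dimension of an auxiliary parameter space. The last remark of \cite{CDD} asks for a bound that is linear in $s$.

\begin{thm}\label{thm:linear}
Every $\bVec$-variety $X$ of linear type with slope $s$ satisfies $N(X)\leq s+2$. For every $s\geq2$, equality holds for some irreducible $X$.
\end{thm}

For instance, the threshold is at most $r+2$ for forms of any degree and of border Waring rank at most $r$.

\subsection{Parameterised varieties}

Let $P$ and $Q$ be polynomial functors of degree at most $d$, with $Q$ pure, and let $B$ be an irreducible affine variety. We say that $X\subset P$ is \emph{parameterised by $B\times Q$} if it is the closure of the image of a morphism $B\times Q\to P$. In this situation we need not even know the dimension polynomial of $X$.

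\begin{thm}\label{thm:param}
If $X\subset P$ is parameterised by $B\times Q$ and $Q$ has degree $e\geq1$, then
\[ N(X)\leq \dim(B)+d+g_d(Q)\leq\dim(B)+\bigl(d+\dim Q(K^e)\bigr)^{2^e}. \]
\end{thm}

The proof bounds $g_d(X)$, so the result extends to finite unions. For the closure of the set of tensors of order $d\geq2$ and partition rank at most $r$, it gives $N(X)\leq(d+2r(d-1)^{d-1})^{2^{d-1}}$.

By Theorem~\ref{thm:linear}, a variety parameterised by $r$ vectors has threshold at most $r+2$. One might hope that, for fixed $d$, a bound linear in $r$ persists when the vectors are replaced by tensors. This is false, and a doubly exponential bound cannot be avoided. Let $N(r,d)$ be the supremum of $N(X)$ over all $P$ of degree at most $d$ and all $X\subset P$ parameterised by some $B\times Q$, where $B$ is arbitrary and $Q$ is a direct sum of at most $r$ functors $V\mapsto V^{\otimes i}$ with $1\leq i\leq d$.

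\begin{thm}\label{thm:growth}
\begin{enumerate}
\item In characteristic zero, $N(r,d)\leq3(d+rd^d)^{2^d}$ for all $r,d\geq1$.
\item In any characteristic, $N(16^ks^2,5k)\geq s^{2^k}$ for all $k\geq1$ and $s\geq2$.
\end{enumerate}
\end{thm}

So in characteristic zero, for fixed $d\geq5$, the function $N(r,d)$ grows polynomially in $r$, with an exponent between $2^{\lfloor d/5\rfloor-1}$ and $2^d$. We do not determine the exact exponent.

\subsection{Relation to the existing literature}

The proof in \cite{CDD} is an induction along a well-founded order on polynomial functors. It appeals repeatedly to topological Noetherianity \cite{Draisma}, and yields no bound. Chiu, Danelon and Snowden \cite{CDS} characterise $\Xsing$ intrinsically and reprove the theorem of \cite{CDD} through flat loci of modules, again in characteristic zero and for $\dim(V)\gg0$. Our proof of Theorem~\ref{thm:main} uses Noetherianity only to decompose $X$ into finitely many irreducible components.

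Our main tool is Macaulay's bound on the growth of Hilbert functions, applied to general projections of a tangent space. For subspaces of a symmetric power, estimates of this kind come from Green's hyperplane restriction theorem \cite{Green}, which was extended to modules in \cite{Greco}. To treat arbitrary polynomial functors we use the greedy-basis argument familiar from algebraic shifting \cite{Kalai}. Related growth questions for matroids are studied in \cite{KRT,FK}. The proof of Theorem~\ref{thm:linear} starts from the minimal subspaces and the dimension formula of \cite{CDD}. The recursion behind Theorem~\ref{thm:growth}(2) is inspired by the repeated squaring of Mayr and Meyer \cite{MM}.

\subsection{Notation}
\begin{itemize}
\item $\bbN=\{0,1,2,\dots\}$, $[n]=\{1,\dots,n\}$, and $[\infty]=\{1,2,\dots\}$.
\item $\Delta t(n)=t(n)-t(n-1)$ for a function $t$ on integers.
\item $\bVec$ is the category of finite-dimensional $K$-vector spaces.
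\item Points are $K$-points unless stated otherwise.
\item $\Sing$ is the non-smooth locus. It commutes with field extensions, so over other fields our bounds apply with the invariants of $X_{\overline K}$.
\end{itemize}

\section{Background}\label{sec:background}

\subsection{Polynomial functors and $\bVec$-schemes}

A \emph{polynomial functor} of degree at most $d$ is a functor $P:\bVec\to\bVec$ for which all maps $\Hom(V,W)\to\Hom(P(V),P(W))$ are polynomial of degree at most $d$. It is \emph{pure} if $P(0)=0$. We abbreviate $P(\phi)(p)$ to $\phi p$, and for $U\subset V$ we regard $P(U)$ as a subspace of $P(V)$.

The weights of the diagonal torus on $P(K^n)$ lie in $\bbN^n$ and have sum at most $d$. Grouping them by their support gives
\begin{equation}\label{eq:support}
P(K^n)=\bigoplus_{S\subset[n],\ |S|\leq d}P_S.
\end{equation}
A permutation $\sigma$ maps $P_S$ onto $P_{\sigma S}$. For $I\subset[n]$, the coordinate projection $K^n\to K^I$ induces the projection onto $P(K^I)=\bigoplus_{S\subset I}P_S$.

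A \emph{closed $\bVec$-subscheme} $X$ of $P$ consists of closed subschemes $X(V)\subset P(V)$ such that every linear map $V\to W$ sends $X(V)$ into $X(W)$. It is a \emph{$\bVec$-variety} if all $X(V)$ are reduced. Morphisms are natural transformations. For $U\subset V$, the scheme $X(U)=X(V)\cap P(U)$ is a retract of $X(V)$.

By \cite[Theorem 1]{Draisma}, descending chains of closed $\bVec$-subvarieties of $P$ stabilise. Hence the $\bVec$-variety underlying $X$ is a finite union of irreducible components $X_i$. Each $X_i(U)$ is irreducible. Indeed, if $X_i(U)=Z_1\cup Z_2$ with $Z_1,Z_2$ closed, then for any $p\in X_i(V)$ the irreducible set $\Hom(V,U)p$ lies in $Z_1$ or in $Z_2$. These two conditions define closed $\bVec$-subvarieties that cover $X_i$, so one of them holds on all of $X_i$.

\subsection{The theorems of Macaulay and Gotzmann}

Let $m\geq1$. Every $a\in\bbN$ has a unique expansion $a=\sum_{i=j}^m\binom{k_i}{i}$ with $k_m>\dots>k_j\geq j\geq1$, the sum being empty for $a=0$. Put $a^{\langle m\rangle}=\sum_{i=j}^m\binom{k_i+1}{i+1}$. This is a strictly increasing function of $a$. An \emph{order ideal} is a set of monomials in finitely many variables that is closed under taking divisors.

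\begin{thm}[{\cite[Theorems 4.2.10 and 4.3.2]{BH}}]\label{thm:macaulay}
Let $H(m)$ be the number of monomials of degree $m$ in an order ideal. Then $H(m+1)\leq H(m)^{\langle m\rangle}$ for all $m\geq1$. Moreover, there is a unique, possibly empty, sequence $a_1\geq\dots\geq a_g\geq0$ such that $H(m)=\sum_{i=1}^g\binom{m+a_i-i+1}{a_i}$ for $m\gg0$.
\end{thm}

Let $F$ be as in \eqref{eq:gotzmann}. For $m\geq\max\{g,1\}$, the sum $F(d+m)=\sum_i\binom{m+a_i-i+1}{m-i+1}$ is an expansion of the above kind. Therefore
\begin{equation}\label{eq:maximal}
F(d+m)^{\langle m\rangle}=F(d+m+1)\qquad\text{for } m\geq\max\{g,1\}.
\end{equation}
The polynomial $\Delta F$ is again of the form \eqref{eq:gotzmann}: delete the $a_i$ that are zero and lower the others by one. In particular, $g_d(\Delta F)\leq g_d(F)$. Also, $g_d(F+c)=g_d(F)+c$ for $c\in\bbN$.

\section{Proof of the main theorem}

We show that the dimensions of the varieties $X(K^n)$ and those of their tangent spaces both obey Macaulay's bound. The former attain the bound from $n=d+g$ onwards, so from then on the latter cannot overtake them.

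\subsection{Profiles}

Fix $d$. For $M\in\bbN\cup\{\infty\}$, let $\cS_M$ be the set of subsets of $[M]$ with at most $d$ elements. Write $S\preceq S'$ if $|S|=|S'|$ and, for each $j$, the $j$-th smallest element of $S$ is at most that of $S'$.

\begin{dfn}
A function $h:\cS_M\to\bbN$ is \emph{shifted} if $S\preceq S'$ implies $h(S)\geq h(S')$. A \emph{profile of length $M$} is a function $t(n)=\sum_{S\in\cS_n}h(S)$, defined for the natural numbers $n\leq M$, where $h$ is shifted.
\end{dfn}

\begin{lm}\label{lm:hilbert}
Let $t$ be a profile of length $M$. There is an order ideal with exactly $t(d+m)$ monomials of degree $m$ for all $1\leq m\leq M-d$. The same holds for $\Delta t$.
\end{lm}

\begin{proof}
To $S=\{i_1<\dots<i_k\}$ attach the monomial
\[ x_1^{i_1-1}x_2^{i_2-i_1-1}\cdots x_k^{i_k-i_{k-1}-1} \]
of degree $i_k-k$, and to the empty set attach $1$. Dividing by $x_l$ lowers $i_l,\dots,i_k$ by one. So for $j\geq1$ the monomials of the $k$-sets with $h(S)\geq j$ form an order ideal $O_{k,j}$. Only finitely many of these are non-empty, since $h(S)\leq h([k])$.

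For $1\leq n\leq M$, the number $\Delta t(n)$ is the sum over $k$ and $j$ of the number of monomials of degree $n-k$ in $O_{k,j}$. The same holds for $t(n)$ once we enlarge $O_{k,j}$ by multiplying it with all powers of a new variable $x_0$.

In either case, factor each monomial of degree at least $d-k$ in $O_{k,j}$ as $\mu\nu$, where $\mu$ is the product of its $d-k$ variables of smallest index, counted with multiplicity. For fixed $(k,j,\mu)$ the monomials $\nu$ that occur form an order ideal. Write these finitely many order ideals in disjoint sets of variables. Their union is the required order ideal.
\end{proof}

\begin{prp}\label{prp:growth}
Let $t$ be a profile of length $M$, and let $F$ be of the form \eqref{eq:gotzmann}.
\begin{enumerate}
\item If $d+g_d(F)\leq n<M$ and $t(n)\leq F(n)$, then $t(n+1)-F(n+1)\leq t(n)-F(n)$.
\item If $d+g_d(\Delta F)<n<M$ and $\Delta t(n)\leq\Delta F(n)$, then
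\[ \Delta t(n+1)-\Delta F(n+1)\leq\Delta t(n)-\Delta F(n). \]
\item If $d+g_d(F)<n\leq M$ and $t(n)\leq F(n)$, then $\Delta t(n)\leq\Delta F(n)$.
\item If $M=\infty$, then $t$ eventually agrees with a polynomial $F_t$ of the form \eqref{eq:gotzmann}. We have $t(n)\leq F_t(n)$ for $n\geq d+g_d(\Delta F_t)$, with equality for $n\geq d+g_d(F_t)$.
\end{enumerate}
\end{prp}

\begin{proof}
(1) If $n=d$, then $F=0$ and $t(d)=0$. Then $h([k])=0$ for all $k\leq d$, so $t=0$. Otherwise let $m=n-d\geq1$ and $c=F(n)-t(n)$. Lemma~\ref{lm:hilbert}, Theorem~\ref{thm:macaulay}, strict monotonicity and \eqref{eq:maximal} give
\[ t(n+1)\leq(F(n)-c)^{\langle m\rangle}\leq F(n)^{\langle m\rangle}-c=F(n+1)-c. \]

(2) This is the same computation for $\Delta t$ and $\Delta F$.

(3) This is clear if $t(n-1)\geq F(n-1)$, and otherwise it is (1) at $n-1$.

(4) The first claim follows from Lemma~\ref{lm:hilbert} and Theorem~\ref{thm:macaulay}. By (2), an inequality $\Delta t(n)<\Delta F_t(n)$ with $n>d+g_d(\Delta F_t)$ would persist for all larger $n$, which is impossible. So $t-F_t$ is non-decreasing from $d+g_d(\Delta F_t)$ onwards, and it is eventually zero. In the same way, (1) excludes $t(n)<F_t(n)$ for $n\geq d+g_d(F_t)$.
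\end{proof}

\subsection{Profiles from symmetric rank functions}

Let $M$ be finite. A \emph{symmetric rank function} assigns a number $\rho(\cA)\in\bbN$ to each $\cA\subset\cS_M$. It is required to be monotone, submodular and invariant under permutations of $[M]$, and to vanish on the empty family. Order $\cS_M$ totally by declaring $A<S$ if the largest element of the symmetric difference $A\triangle S$ lies in $S$. Define
\begin{equation}\label{eq:increment}
h(S)=\rho(\{A\mid A\leq S\})-\rho(\{A\mid A<S\}).
\end{equation}

\begin{lm}\label{lm:rank}
The function $h$ is shifted, and its profile is $n\mapsto\rho(\cS_n)$.
\end{lm}

\begin{proof}
The order $\preceq$ is generated by the relations $S\preceq\tau S$, where $\tau$ is a transposition $(i,i+1)$ with $i\in S$ and $i+1\notin S$. Let $A<S$ and $j=\max(A\triangle S)$. Then $j\in S$, so $j\neq i+1$. Hence $\tau(j)\in\tau S$ is the largest element of $\tau A\triangle\tau S$, and $\tau A<\tau S$.

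By symmetry, $h(S)$ is the increase of $\rho$ when $\tau S$ is added to $\{\tau A\mid A<S\}$. We have just seen that this family is contained in $\{A\mid A<\tau S\}$. Submodularity now gives $h(S)\geq h(\tau S)$. The second claim holds because $\cS_n$ is an initial segment of $\cS_M$.
\end{proof}

\begin{lm}\label{lm:profiles}
Let $P$ have degree at most $d$.
\begin{enumerate}
\item For a linear subspace $T\subset P(K^M)$, let $t_T(n)$ be the maximum of $\dim(\phi T)$ over all $\phi\in\Hom(K^M,K^n)$, which is attained for general $\phi$. Then $t_T$ is a profile of length $M$.
\item For an irreducible $\bVec$-variety $X\subset P$, the function $f_X(n)=\dim X(K^n)$ is a profile of infinite length.
\end{enumerate}
\end{lm}

\begin{proof}
(1) For $\psi\in\GL_M$, let $\rho_\psi(\cA)$ be the dimension of the projection of $\psi T$ to $\bigoplus_{S\in\cA}P_S$. This is the rank of a set of linear forms on $T$, so it is monotone and submodular in $\cA$. Put $\rho=\max_\psi\rho_\psi$. This function is invariant under permutations, and it equals $\rho_\psi$ for all $\psi$ in a dense open set. So it is a symmetric rank function, and $\rho(\cS_n)=t_T(n)$.

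(2) Let $\rho(\cA)$ be the transcendence degree over $K$ of the coordinates of $\bigoplus_{S\in\cA}P_S$, viewed as functions on $X(K^M)$. This is a symmetric rank function. The projections $X(K^M)\to X(K^n)$ are surjective, so $\rho(\cS_n)=f_X(n)$ and $h(S)$ does not depend on $M$.
\end{proof}

We write $F_X$ for the polynomial with which $f_X$ eventually agrees. By Proposition~\ref{prp:growth}(4) it has the form \eqref{eq:gotzmann}, as announced in the introduction.

\subsection{Singular points persist}

In characteristic zero, the last assertion of the next lemma is in \cite{CDD}.

\begin{lm}\label{lm:persist}
Let $X$ be a closed $\bVec$-subscheme of $P$, let $n\leq M$, and let $p\in X(K^n)$. Put $T=T_pX(K^M)\subset P(K^M)$. Then $t_T(n)\leq\dim T_pX(K^n)$. If $p$ is singular in $X(K^n)$, then it is singular in $X(K^M)$.
\end{lm}

\begin{proof}
A general $\phi:K^M\to K^n$ restricts to an automorphism $\psi$ of $K^n$. Then $\phi T$ is contained in $T_{\psi p}X(K^n)\cong T_pX(K^n)$, which proves the first assertion. Next, let $Z$ be the fibre over $p$ of the retraction $X(K^M)\to X(K^n)$. Then $\dim T=\dim T_pX(K^n)+\dim T_pZ$, whereas $\dim_pX(K^M)\leq\dim_pX(K^n)+\dim_pZ$. This proves the second.
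\end{proof}

\subsection{Smooth points persist}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $M\geq n\geq d+g_d(X)$ and let $p$ be a smooth point of $X(K^n)$. Choose a component $X'$ of $X$ with $p\in X'(K^n)$ and $\dim X'(K^n)=\dim_pX(K^n)$. Put $F=F_{X'}$. By Proposition~\ref{prp:growth}(4), we have $\dim X'(K^m)=F(m)$ for all $m\geq n$.

Let $T=T_pX(K^M)$. Lemma~\ref{lm:persist} gives $t_T(n)\leq F(n)$. Applying Proposition~\ref{prp:growth}(1) repeatedly, we obtain
\[ \dim T=t_T(M)\leq F(M)=\dim X'(K^M)\leq\dim_pX(K^M). \]
So $p$ is smooth in $X(K^M)$, and $N(X)\leq d+g_d(X)$.

Now put $N=N(X)$ and $\Xsing(V)=X(V)\cap\Sing(X(V\oplus K^N))$, with the reduced structure. By Lemma~\ref{lm:persist} and the definition of $N$, this set equals $X(V)\cap\Sing(X(E))$ for every $E\supset V$ of dimension at least $N$. It contains $\Sing(X(V))$, with equality if $\dim(V)\geq N$.

A linear map $V\to W$ extends to an endomorphism of $E=V\oplus W\oplus K^N$. The closed set $\Sing(X(E))$ is stable under $\GL(E)$, and hence under all endomorphisms of $E$. So $\Xsing$ is a $\bVec$-variety. It is unique because a closed $\bVec$-subvariety $Y$ satisfies $Y(V)=P(V)\cap Y(E)$ for $V\subset E$.
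\end{proof}

The following example shows that the degree $d$ cannot be left out of the bound.

\begin{xmp}
In characteristic zero, let $k\geq2$ and let $X\subset\bigwedge^{2k}$ be the closure of the image of $\bigwedge^2$ under $\omega\mapsto\omega^k$. For a symplectic $\omega$ in large dimension, the differential $\eta\mapsto k\omega^{k-1}\wedge\eta$ is injective. So $F_X(n)=\binom n2$ for every $k$. We have $X(K^{2k-1})=\{0\}$. For large $n$, the cone $X(K^n)$ is a proper subset of $\bigwedge^{2k}K^n$ that spans it, so it is singular at $0$. Hence $N(X)\geq2k$.
\end{xmp}

\section{$\bVec$-varieties of linear type}

Applying \eqref{eq:support} in a suitable basis shows that $P(U_1)\cap P(U_2)=P(U_1\cap U_2)$ for subspaces $U_1,U_2\subset V$. So each $x\in P(V)$ has a unique minimal subspace $U_x\subset V$ with $x\in P(U_x)$. We have $U_{\phi x}\subset\phi(U_x)$, with equality if $\phi$ is injective on $U_x$. In characteristic zero, the first two parts of the next lemma are in \cite{CDD}.

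\begin{lm}\label{lm:slope}
Let $X$ be an irreducible $\bVec$-variety of linear type with slope $s$.
\begin{enumerate}
\item Every point $x$ of every $X(V)$ has $\dim U_x\leq s$.
\item We have $f_X(n)=f_X(s)+s(n-s)$ for all $n\geq s$.
\item If $x,y\in X(V)$ satisfy $\phi x=\phi y$ for all $\phi\in\Hom(V,K^s)$, then $x=y$.
\end{enumerate}
\end{lm}

\begin{proof}
If $\dim U_x=u$, then the orbit of $x$ in $X(K^n)$ has dimension at least $u(n-u)$, because the stabiliser of $x$ preserves $U_x$. Letting $n$ grow gives (1).

Let $u$ be the largest value of $\dim U_x$ that occurs, and let $n\geq u$. The variety
\[ \{(x,U)\in X(K^n)\times\Gr(u,K^n)\mid x\in X(U)\} \]
is irreducible of dimension $f_X(u)+u(n-u)$. It surjects onto $X(K^n)$, and the fibre over a point with $\dim U_x=u$ is a single point. So its dimension is $f_X(n)$. This gives $u=s$ and (2).

For (3), assume that $\dim U_x\geq\dim U_y$. If $U_y\not\subset U_x$, choose $\phi$ injective on $U_x$ but not on $U_y$. Then $\dim U_{\phi x}>\dim U_{\phi y}$, a contradiction. So $x,y\in P(U_x)$, and any $\phi$ that is injective on $U_x$ shows that $x=y$.
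\end{proof}

Keep $X$ as in the lemma and let $U$ have dimension $s$. Put $X_k=X(U\oplus K^k)$, and let $Y_k$ be the $k$-fold fibre product of $X_1$ over $X_0$. The $k$ coordinate projections $U\oplus K^k\to U\oplus K$ define a morphism
\[ \pi_k:X_k\to Y_k \]
over $X_0$. We regard $X_0$ as a subscheme of both sides. Our plan is to show that $\pi_k$ is a local isomorphism at every point of $X_0$ that is smooth in $X_2$.

\begin{lm}\label{lm:birational}
The morphism $\pi_k$ is birational onto the closure of its image.
\end{lm}

\begin{proof}
The additive group $G_k=\Hom(U,K^k)=G_1^k$ acts on $U\oplus K^k$ by $a\cdot(u,w)=(u,w+a(u))$. So it acts on $X_k$ and $Y_k$ over $X_0$, and $\pi_k$ is equivariant. The action map $G_k\times X_0\to X_k$ is dominant. This follows from the incidence variety in the previous proof, since a general $s$-dimensional subspace of $U\oplus K^k$ is the graph of some $a\in G_k$.

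Let $L=K(X_0)$, and let $\eta\in X_0(L)$ be the generic point. By the above, the $G_{k,L}$-orbit of $\eta$ is a dense open subscheme of the generic fibre of $X_k\to X_0$, which is integral.

The points $\eta$ and $\pi_k(\eta)$ have the same scheme-theoretic stabiliser. Indeed, suppose that a point $(a_1,\dots,a_k)$ of $G_k$, with values in an $L$-algebra, fixes $\pi_k(\eta)$. Then each $a_i$ fixes $\eta$ in $X_1$. The $i$-th inclusion $X_1\to X_k$ is equivariant for the $i$-th factor of $G_k$. So each $a_i$ fixes $\eta$ in $X_k$, and so does $(a_1,\dots,a_k)$.

An orbit of a smooth algebraic group is the quotient by the scheme-theoretic stabiliser. Hence $\pi_k$ maps the orbit of $\eta$ isomorphically onto that of $\pi_k(\eta)$, and the lemma follows.
\end{proof}

\begin{lm}\label{lm:fibre}
Let $p\in X_0$ be smooth in $X_2$, and let $k\geq2$. Then $Y_k$ is smooth of dimension $\dim X_k$ at $p$, and $\pi_k^{-1}(p)=\{p\}$ as a set.
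\end{lm}

\begin{proof}
By Lemma~\ref{lm:persist}, $p$ is smooth in $X_0$ and in $X_1$. The morphism $X_1\to X_0$ has a section through $p$, so it is smooth at $p$. Its relative dimension is $s$, and the first claim follows from Lemma~\ref{lm:slope}(2).

The two inclusions $X_1\to X_2$ show that the differential of $\pi_2$ at $p$ is surjective. It is then bijective, so $p$ is isolated in $\pi_2^{-1}(p)$. This fibre is stable under the maps $\id_U\oplus c\cdot\id_{K^2}$ with $c\in K$, and for $c=0$ it is sent to $p$. So it is connected, and it equals $\{p\}$.

We proceed by induction on $k$. Let $k\geq3$ and $x\in\pi_k^{-1}(p)$, and let $w_1,\dots,w_k$ be the basis of $K^k$. By the induction hypothesis, the coordinate projection that kills a single $w_i$ sends $x$ to $p$. Hence so does every linear map that is the identity on $U$ and kills some $w_i$.

Let $\psi:U\oplus K^k\to U$ be the identity on $U$. Let $\theta:U\oplus K^k\to U\oplus K^2$ be the identity on $U\oplus K^2$ and send $w_i$ to $\psi(w_i)$ for $i\geq3$. By the previous paragraph $\theta x\in\pi_2^{-1}(p)$, so $\theta x=p$. Therefore $\psi x=\psi\theta x=p=\psi p$. It follows that $\phi x=\phi p$ for all $\phi:U\oplus K^k\to U$ that are invertible on $U$, and then for all $\phi$ by continuity. Lemma~\ref{lm:slope}(3) gives $x=p$.
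\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:linear}]
Let $\dim(V)\geq s+2$ and let $p$ be a smooth point of $X(V)$. First let $X$ be irreducible. Choose $U\subset V$ of dimension $s$ that contains $U_p$. By Lemma~\ref{lm:persist}, $p$ is smooth in $X_2$. For $k\geq2$, Lemmas~\ref{lm:birational} and~\ref{lm:fibre} show that $\pi_k$ maps $X_k$ birationally to the unique component of $Y_k$ through $p$. This component is smooth at $p$, and the fibre over $p$ is one point. By Zariski's Main Theorem, $\pi_k$ is an isomorphism near $p$. So $p$ is smooth in every $X_k$.

In general, the components of $X$ are of linear type with slopes at most $s$. By Lemma~\ref{lm:slope}(1), there are no inclusions among their values at $V$. So these values are the components of $X(V)$, and $p$ lies on exactly one of them, say $X'(V)$. For every $W\supset V$, the varieties $X(W)$ and $X'(W)$ then agree near $p$, and the irreducible case applies.

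Finally, let $s\geq2$ and let $X\subset\bigwedge^s$ consist of the decomposable vectors. Its slope is $s$. The variety $X(K^{s+1})=\bigwedge^sK^{s+1}$ is smooth, while the cone $X(K^{s+2})$ over $\Gr(s,K^{s+2})$ is singular at $0$. So $N(X)=s+2$.
\end{proof}

\section{Parameterised $\bVec$-varieties}

\subsection{Estimates for Gotzmann numbers}

\begin{lm}\label{lm:numerical}
\begin{enumerate}
\item If $F$ and $G$ have the form \eqref{eq:gotzmann}, then so does $F+G$, and $g_d(F+G)\geq g_d(F)+g_d(G)$.
\item If $Q$ has degree $e$ with $1\leq e\leq d$, then $d+g_d(Q)\leq(d+\dim Q(K^e))^{2^e}$.
\end{enumerate}
\end{lm}

\begin{proof}
Write $\langle a,b\rangle$ for the polynomial $\binom{n-d+a-b}{a}$. Then
\[ \langle a,b\rangle=\langle a,b+1\rangle+\langle a-1,b\rangle, \]
where the last term is omitted if $a=0$. Consider a list of terms $\langle a_i,b_i\rangle$ with $a_1\geq a_2\geq\cdots$ and $b_i\leq i-1$. At the first position with $b_i<i-1$, apply the identity, and insert the new term of lower degree further down so that the list stays sorted. This preserves the sum and the conditions on the list. The process terminates, since the terms of each degree need finitely many steps and only create terms of lower degree. The result is the expression \eqref{eq:gotzmann} for the sum. Starting from the merged lists of $F$ and $G$ proves (1).

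For (2), we have $\dim Q(K^n)=\sum_{k\leq e}\dim(Q_{[k]})\binom nk$ by \eqref{eq:support}, and $\binom nk=\langle k,k-d\rangle$. This is a list of at most $w=\dim Q(K^e)$ terms with $-d\leq b_i\leq0$. Let $q_a$ be the number of terms of degree at least $a$ in the final list. The term in position $i$ creates at most $i-1+d$ new ones. So $q_e\leq w$ and
\[ q_{a-1}\leq w+\sum_{i=1}^{q_a}(i-1+d)\leq w+\tfrac12(q_a+d)^2. \]
As $d+w\geq2$, descending induction gives $d+q_a\leq(d+w)^{2^{e-a}}$. Finally, $q_0=g_d(Q)$.
\end{proof}

\subsection{Dominant morphisms}

An inequality between dimension polynomials does not imply one between Gotzmann numbers, as Example~\ref{xmp:pfaffian} shows. A dominant morphism does.

\begin{prp}\label{prp:dominant}
Let $X'\to X$ be a dominant morphism between irreducible $\bVec$-varieties in polynomial functors $P'$ and $P$ of degree at most $d$. Then $g_d(X)\leq g_d(X')$.
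\end{prp}

\begin{proof}
For $\cA\subset\cS_M$, let $\rho_M(\cA)$ be the transcendence degree over $K(X(K^M))$ of the coordinates of $\bigoplus_{S\in\cA}P'_S$ on $X'(K^M)$. This is a symmetric rank function. The shifted function $h_M$ given by \eqref{eq:increment} has total sum $f_{X'}(M)-f_X(M)$. The base field grows with $M$, so $h_M(S)$ is non-increasing in $M$. Its limit $h$ is a shifted function on $\cS_\infty$.

The function $h$ takes finitely many values. By Dickson's lemma, each of its level sets has finitely many $\preceq$-minimal elements. Take $M$ so large that all these elements lie in $\cS_M$ and $h_M=h$ on them. Given $S\in\cS_M$, choose such an element $S_0\preceq S$ with $h(S_0)=h(S)$. Then
\[ h(S)\leq h_M(S)\leq h_M(S_0)=h(S_0)=h(S). \]
So $f_{X'}-f_X$ eventually agrees with the profile of $h$. By Proposition~\ref{prp:growth}(4), $F_{X'}-F_X$ has the form \eqref{eq:gotzmann}, and Lemma~\ref{lm:numerical}(1) applies.
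\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:param}]
Proposition~\ref{prp:dominant} gives $g_d(X)\leq g_d(B\times Q)=\dim(B)+g_d(Q)$. Now apply Theorem~\ref{thm:main} and Lemma~\ref{lm:numerical}(2).
\end{proof}

\subsection{Removing the dependence on $B$}

In this subsection $K$ has characteristic zero. Then $P=\bigoplus_{|\lambda|\leq d}M_\lambda\otimes\bbS_\lambda$, with Schur functors $\bbS_\lambda$ and vector spaces $M_\lambda$. Let $C_\lambda$ be the vector space of morphisms $Q\to\bbS_\lambda$, and put
\[ R=\sum_{|\lambda|\leq d}(\dim C_\lambda)^2. \]
Such a morphism is determined by its value at $K^d$, and it has degree at most $d$ because $Q$ is pure. So $\dim C_\lambda$ is at most the multiplicity of $\bbS_\lambda(K^d)^*$ in the space of polynomials of degree at most $d$ on $Q(K^d)$. It follows that
\begin{equation}\label{eq:R}
R\leq(1+\dim Q(K^d))^{2d}.
\end{equation}

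\begin{prp}\label{prp:uniform}
If $X\subset P$ is parameterised by $B\times Q$, then $N(X)\leq d+g_d(Q)+R+1$.
\end{prp}

\begin{proof}
We may enlarge $K$ and assume that it is uncountable. The parameterisation $\alpha$ is a morphism $b\mapsto\alpha_b$ from $B$ to $\bigoplus M_\lambda\otimes C_\lambda$. Let $X_b$ be the closure of the image of $\alpha_b$. For very general $b$, the function $f_{X_b}$ does not depend on $b$, and $f_X-\dim(B)\leq f_{X_b}\leq f_X$. Put $F=F_X$ and $G=F_{X_b}+R$. Then $\Delta G=\Delta F$, and $g_d(G)\leq g_d(Q)+R$ by Proposition~\ref{prp:dominant}.

Let $n>d+g_d(Q)+R$ and $V=K^n$. Call a subspace $T\subset P(V)$ \emph{controlled} if there are subspaces $M'_\lambda\subset M_\lambda$, $E_\lambda\subset\bbS_\lambda(V)$ and $T'\subset P(V)$, with $\dim E_\lambda\leq R$ and $\dim T'\leq G(n)$, such that
\[ \bigoplus M'_\lambda\otimes E_\lambda\ \subset\ T'\ \subset\ \bigoplus M'_\lambda\otimes\bbS_\lambda(V)
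\qquad\text{and}\qquad T\subset T^+:=T'+\bigoplus M_\lambda\otimes E_\lambda. \]
For each of the finitely many choices of dimensions, the data $(M'_\lambda,E_\lambda,T')$ that satisfy the inclusions on the left form a projective variety. On it $\dim T^+$ is constant, since $T'\cap\bigoplus M_\lambda\otimes E_\lambda=\bigoplus M'_\lambda\otimes E_\lambda$. So the controlled subspaces of a given dimension form a closed subset of the Grassmannian.

For very general $(b,q)\in B\times Q(V)$, the tangent space to $X(V)$ at $\alpha(b,q)$ is the image of the differential of $\alpha$, by generic smoothness. We claim that it is controlled. Take $E_\lambda=\{\beta(q)\mid\beta\in C_\lambda\}$, and take $M'_\lambda$ of dimension at most $\dim C_\lambda$ with $\alpha_b\in\bigoplus M'_\lambda\otimes C_\lambda$. Let $T'$ be the sum of $\bigoplus M'_\lambda\otimes E_\lambda$ and the image of the differential of $\alpha_b$ at $q$. Then $\dim T'\leq f_{X_b}(n)+R=G(n)$ by Proposition~\ref{prp:growth}(4). The derivatives of $\alpha$ along $B$ lie in $\bigoplus M_\lambda\otimes E_\lambda$, which proves the claim. By closedness, $T_pX(V)$ is controlled for \emph{every} smooth point $p$ of $X(V)$.

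Fix such a $p$ and corresponding data, and let $\phi:K^n\to K^{n-1}$ be general. By Proposition~\ref{prp:growth}(3) for the constant polynomial $R$, the map $\bbS_\lambda(\phi)$ is injective on $E_\lambda$. The image of $T^+$ in $\bigoplus(M_\lambda/M'_\lambda)\otimes\bbS_\lambda(V)$ is $\bigoplus(M_\lambda/M'_\lambda)\otimes E_\lambda$, and the kernel of this quotient map on $T^+$ is $T'$. Hence the kernel of $P(\phi)$ on $T^+$ lies in $T'$. By Proposition~\ref{prp:growth}(3) for $G$, it has dimension at most $\Delta G(n)=\Delta F(n)$.

Now let $M$ be large and let $t$ be the profile of $T_pX(K^M)$. This space contains $T_pX(V)$, so $t(n-1)\geq f_X(n)-\Delta F(n)$. Lemma~\ref{lm:persist} gives $t(n)\leq f_X(n)$, so that $\Delta t(n)\leq\Delta F(n)$. We have $n>d+g_d(G)\geq d+g_d(\Delta F)$. Parts (2) and (4) of Proposition~\ref{prp:growth} therefore give $\Delta t(m)\leq\Delta F(m)$ for $n\leq m\leq M$, and $f_X(n)\leq F(n)$. Summing, we find $t(M)\leq F(M)=\dim X(K^M)$. So $p$ is smooth in $X(K^M)$ for all large $M$, and hence for all $M\geq n$ by Lemma~\ref{lm:persist}.
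\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:growth}(1)]
We may assume that $Q\neq0$. We have $\dim Q(K^d)\leq rd^d$ and $2d\leq2^d$. By Lemma~\ref{lm:numerical}(2) and \eqref{eq:R}, each of $d+g_d(Q)$, $R$ and $1$ is at most $(d+rd^d)^{2^d}$. Now apply Proposition~\ref{prp:uniform}.
\end{proof}

\section{A doubly exponential lower bound}

The characteristic is again arbitrary. We construct equations in few tensors whose solutions encode a very large number of vectors. First we explain why it is enough to work with equations.

\subsection{From equations to parameterisations}

The construction in the next lemma is the deformation to the normal cone.

\begin{lm}\label{lm:rees}
Let $\beta:Q\to P$ be a morphism between arbitrary polynomial functors, and let $Z\subset Q$ be its scheme-theoretic fibre over $0$. Let $X\subset K\oplus Q\oplus P$ be the closure of the image of
\[ (K\setminus\{0\})\times Q\to K\oplus Q\oplus P,\qquad(\varepsilon,q)\mapsto(\varepsilon,q,\beta(q)/\varepsilon). \]
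Then $N(X)\geq N(Z)$.
\end{lm}

\begin{proof}
Let $A=K[Q(V)]$ and let $I\subset A$ be the ideal of $Z(V)$. Then $K[X(V)]=A[\varepsilon,I/\varepsilon]$. Let $p\in Z(V)$ have maximal ideal $\fm\subset A$. Then $(0,p,0)$ is a point of $X(V)$. The grading by powers of $\varepsilon$ shows that its cotangent space is
\[ K\varepsilon\ \oplus\ \fm/(\fm^2+I)\ \oplus\ I/\fm I. \]
The second summand has dimension at least $\dim_pZ(V)$, with equality exactly when $Z(V)$ is smooth at $p$. The third has dimension at least $\dim Q(V)-\dim_pZ(V)$, with equality when $Z(V)$ is smooth at $p$. Now $X(V)$ is irreducible of dimension $1+\dim Q(V)$. So it is smooth at $(0,p,0)$ if and only if $Z(V)$ is smooth at $p$.
\end{proof}

\subsection{Equations for a trace}

Fix $s\geq2$. Put $\Gamma_0=[s]$ and $\Gamma_j=\Gamma_{j-1}\times\Gamma_{j-1}$, so that $|\Gamma_j|=s^{2^j}$. Let $A$ be a finite-dimensional local $K$-algebra and $V_A=V\otimes A$. Tensor products below are over $A$. We \emph{encode} tuples $u^j=(u^j_\gamma)_{\gamma\in\Gamma_j}$ of vectors in $V_A$, for $0\leq j\leq i$, by the $s$ vectors $z=u^0$ and the tensors
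\begin{equation}\label{eq:encode}
L_j=\sum_{\beta,\gamma\in\Gamma_{j-1}}u^{j-1}_\beta\otimes u^{j-1}_\gamma\otimes u^j_{(\beta,\gamma)},\qquad 1\leq j\leq i.
\end{equation}
We call $(u^0,\dots,u^i)$ an \emph{$i$-frame} if each tuple $u^j$ reduces to a linearly independent tuple in $V$. In that case $u^j$ is a basis of a direct summand $U_j$ of $V_A$. Any $E\in U_i\otimes U_i\otimes V_A^{\otimes m}$ is then uniquely of the form $\sum u^i_\beta\otimes u^i_\gamma\otimes E_{\beta\gamma}$, and we define
\[ \tr_i(E)=\sum_{\gamma\in\Gamma_i}E_{\gamma\gamma}. \]
By an \emph{equation} we mean an identity between tensors built from unknown tensors by sums, tensor products and permutations of factors. Equations are natural in $V$.

\begin{lm}\label{lm:trace}
For all $i,m\geq0$ there is a finite system of equations in $z,L_1,\dots,L_i$, an input tensor $E$ of order $m+2$, and fewer than $8^i(s^2+2)$ auxiliary tensors, one of which is called the output, with the following properties.
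\begin{enumerate}
\item All unknowns and equations have order at most $m+2+5i$.
\item Suppose that $z,L_1,\dots,L_i$ encode an $i$-frame over $A$. Then the system can be solved for the auxiliary tensors over $A$ if and only if $E\in U_i\otimes U_i\otimes V_A^{\otimes m}$. In that case the solution is unique, and the output is $\tr_i(E)$.
\end{enumerate}
\end{lm}

We call this a \emph{trace system of level $i$}. After permuting factors, it can be applied to any two factors of its input. Each use of a trace system comes with its own auxiliary tensors.

\begin{proof}
For $i=0$ take $s^2+1$ auxiliary tensors $E_{\beta\gamma}$ and $E'$ of order $m$, with the equations $E=\sum z_\beta\otimes z_\gamma\otimes E_{\beta\gamma}$ and $E'=\sum E_{\gamma\gamma}$. The output is $E'$.

For $i\geq1$ take a new auxiliary tensor $G$ of order $m+4$ and eight trace systems of level $i-1$, used as follows. We write $u$ for $u^{i-1}$.
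\begin{itemize}
\item Apply one system to the factors $1,2$ of $G$ and one to the factors $3,4$. These are solvable exactly when $G$ has the form
\[ G=\sum u_\beta\otimes u_\gamma\otimes u_{\beta'}\otimes u_{\gamma'}\otimes G_{\beta\gamma\beta'\gamma'}. \]
\item Apply two systems in succession to $L_i\otimes G$, pairing the first two factors of $L_i$ with the first two factors of $G$. The result is $G'=\sum u^i_{(\beta,\gamma)}\otimes u_{\beta'}\otimes u_{\gamma'}\otimes G_{\beta\gamma\beta'\gamma'}$.
\item Apply two systems in succession to $L_i\otimes G'$, pairing the first two factors of $L_i$ with the factors $2,3$ of $G'$. After a permutation of factors, the result is
\[ G''=\sum u^i_{(\beta,\gamma)}\otimes u^i_{(\beta',\gamma')}\otimes G_{\beta\gamma\beta'\gamma'}. \]
Impose the equation $E=G''$.
\item Apply two systems in succession to $G$, pairing its factors $1,3$ and its factors $2,4$. The result $\sum G_{\beta\gamma\beta\gamma}$ is the output.
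\end{itemize}
Once $G$ has the form in the first item, all eight systems have unique solutions. The map $G\mapsto G''$ is a bijection from $U_{i-1}^{\otimes4}\otimes V_A^{\otimes m}$ to $U_i^{\otimes2}\otimes V_A^{\otimes m}$, and the output is $\tr_i(G'')$. This proves (2).

The largest input is $L_i\otimes G$, of order $m+7$. So all orders are at most $m+7+5(i-1)$, which is (1). The number of auxiliary tensors is at most $8(8^{i-1}(s^2+2)-1)+1<8^i(s^2+2)$.
\end{proof}

\subsection{The example}

\begin{proof}[Proof of Theorem~\ref{thm:growth}(2)]
Take as unknowns $s$ vectors $z$, tensors $L_1,\dots,L_k$ of order $3$, a tensor $a$ of order $2$, and the auxiliary tensors of the following $k+3$ trace systems.
\begin{itemize}
\item For each $j\in[k]$, apply a system of level $j-1$ to the first two factors of $L_j$.
\item Apply a system of level $k-1$ to $a$.
\item Apply two systems of level $k-1$ in succession to $L_k\otimes a$, pairing the first two factors of $L_k$ with those of $a$. Require the resulting vector to be zero.
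\end{itemize}
Let $Z$ be the $\bVec$-scheme defined by all these equations. The unknowns and equations have order at most $5k$, and the number of unknowns is at most
\[ s+k+1+(k+3)8^{k-1}(s^2+2)\leq16^ks^2. \]
Apply Lemma~\ref{lm:rees}, and let $B$ be the space of $\varepsilon$ and of the unknowns of order zero. This gives $N(16^ks^2,5k)\geq N(Z)$. It remains to show that $N(Z)\geq n$, where $n=s^{2^k}$.

Since $|\Gamma_{k-1}|=\sqrt n\leq n-1$, we can choose a $(k-1)$-frame in $K^{n-1}$. Choose also a tuple $u^k$ of $n$ vectors that spans $K^{n-1}$, and set $a=0$. By Lemma~\ref{lm:trace}, these data determine a point $p\in Z(K^{n-1})$.

Let $V\supset K^{n-1}$, and consider an $A$-point of $Z(V)$ that reduces to $p$. By induction on $j$, the first item forces $L_j$ to have the form \eqref{eq:encode} for a unique tuple $u^j$. Here $(u^0,\dots,u^{j-1})$ is a frame because its reduction is one. The second item says that $a=\sum a_{(\beta,\gamma)}u^{k-1}_\beta\otimes u^{k-1}_\gamma$ with unique coefficients in $A$. The third then says that
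\begin{equation}\label{eq:relation}
\sum_{\gamma\in\Gamma_k}a_\gamma u^k_\gamma=0.
\end{equation}
Conversely, any lifts of the $u^j$ and the $a_\gamma$ that satisfy \eqref{eq:relation} come from a unique such $A$-point. This bijection is natural in $A$. So the completed local ring of $Z(V)$ at $p$ is that of the product of an affine space with the scheme $D(V)\subset V^n\times K^n$ defined by \eqref{eq:relation}, at the point given by $(u^k,0)$.

For $V=K^{n-1}$, the derivative of \eqref{eq:relation} with respect to the $a_\gamma$ is surjective, so $D(V)$ is smooth at this point. For $V=K^n$, the $n\times n$-matrix $u^k$ has rank $n-1$ at the point. Nearby, we can solve $n-1$ of the equations for $n-1$ of the $a_\gamma$. Up to a unit, the last equation becomes $a_\delta\det(u^k)=0$, where $\delta$ is the remaining index. Both factors vanish at the point, so $D(V)$ is singular there.

Thus $p$ is smooth in $Z(K^{n-1})$ and singular in $Z(K^n)$, and $N(Z)\geq n$.
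\end{proof}

\end{document}
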